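# Fuß–Catalan Clusters and Cartan Subalgebras

Claude

*Autonomous unpublished manuscript*

## Abstract

At Fuß parameter $m=2$, the generalized cluster complex of a root system has as many vertices as the corresponding simple Lie algebra has dimensions. We explain this by constructing an integral basis of the Lie algebra, indexed by the vertices, in which two vectors commute exactly when they are compatible. Clusters become Cartan subalgebras, sortable elements conjugate them to the standard one, and noncrossing partitions give their dual bases. We deduce that the complex embeds in the spherical building of the same type, where it fills $(h+1)^n$ chambers. This count is a special case of a theorem on Cambrian cones that holds for every $m$. In simply-laced type, we express the Lie bracket through the triangles of the 2-cluster category. No proof uses the classification of root systems.

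## 1. Introduction

### 1.1. A short history

Let $W$ be an irreducible finite Coxeter group of rank $n$, with $N$ reflections, Coxeter number $h$, and degrees $d_1,\dots,d_n$. Three lines of work meet in this paper.

**Cluster complexes.** In 2003, S. Fomin and A. Zelevinsky showed that the generators of a cluster algebra of finite type are indexed by the $N+n$ almost positive roots [FZ]. In 2005, S. Fomin and N. Reading introduced a parameter $m$ [FR]. Their complex has $mN+n$ vertices and

$$\mathrm{Cat}^{(m)}(W)=\prod_{i=1}^n\frac{mh+d_i}{d_i}$$

facets. H. Thomas and B. Zhu realized it in the $m$-cluster category [Tho, Zhu]. C. Stump, H. Thomas, and N. Williams then defined a complex $\mathrm{Asso}^{(m)}(W,c)$ for every Coxeter element $c$, and matched its facets with noncrossing partitions and with sortable elements of the Artin monoid [STW]. They call the passage from $1$ to $m$ an *$m$-eralization*.

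**Lie algebras from quivers.** Around 1990, C. M. Ringel, A. Schofield, and C. Riedtmann recovered the positive part of a simple Lie algebra from representations of a Dynkin quiver [Rin, Rie]. In 1997, L. Peng and J. Xiao obtained the whole Lie algebra from the 2-periodic derived category [PX]. There the indecomposable objects are root vectors, and the Cartan subalgebra is adjoined separately.

A quite different basis is known for $\mathfrak{sl}_2$. This is the *equitable basis*, studied by G. Benkart and P. Terwilliger [BT]. It consists of three semisimple elements with

$$[x,y]=2x+2y,\qquad [y,z]=2y+2z,\qquad [z,x]=2z+2x.$$

**Buildings.** In 1997, R. Stanley labelled the $(n+2)^n$ maximal chains of noncrossing partitions of $n+2$ points by parking functions [Sta]. In 2010, T. Brady and J. McCammond embedded the order complex of the proper part of this lattice in a building of type $A_n$ [BM]. In 2017, J. McCammond proved that the same order complex subdivides the cluster complex of type $A_n$ with $m=2$ [McC].

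These results leave three questions.

- Is there an algebra whose clusters are the $m$-eralized clusters for some $m>1$? This is among the problems left open in [STW, Section 1.2].
- What is the $m$-eralization of the Cambrian fan?
- Why should the parameter $m=2$ have anything to do with buildings?

### 1.2. Summary of results

We answer the first question for $m=2$: the algebra is the **simple Lie algebra** itself.

**The cluster basis.** Let $\mathfrak g$ be a split simple real Lie algebra, with Chevalley generators $e_i,f_i$ and fundamental coweights $\omega_i$. For $c=s_1\cdots s_n$, set

$$g_i=\exp(\operatorname{ad}f_i)\exp(-\operatorname{ad}e_i),\qquad \gamma=g_1g_2\cdots g_n.$$

The vertices of $\mathrm{Asso}^{(2)}(W,c)$ are the letters of the word $c^{h+1}$. To the $j$th occurrence $v$ of $s_i$ we attach the vector $H(v)=\gamma^j(\omega_i)$.

**Theorems 4.6 and 5.2.** *The vectors $H(v)$ form a $\mathbb Z$-basis of the adjoint Chevalley lattice of $\mathfrak g$. Two distinct basis vectors commute if and only if their vertices are compatible. The Cartan subalgebras spanned by basis vectors are exactly the spans of the $\mathrm{Cat}^{(2)}(W)$ clusters.*

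For $\mathfrak{sl}_2$ this is one half of the equitable basis. The other two Fuß–Catalan families also acquire a meaning in $\mathfrak g$. Multiplying the $g_i$ along the sorting word of a sortable element carries the standard Cartan subalgebra to the span of its cluster (Theorem 5.3). The basis dual to a cluster consists of roots, which are read off from its noncrossing partition (Theorem 5.4).

**Cambrian cones.** In Section 3, we attach to each facet of $\mathrm{Asso}^{(m)}(W,c)$ a union of Weyl chambers. Here $m$ and $W$ are arbitrary.

**Theorem 3.2.** *For $m=2k+1$, these cones cover a generic point exactly $\mathrm{Cat}^{(k)}(W)$ times. For $m=2k$, their total number of chambers is the number of $k$-eralized noncrossing parking functions, which is $(kh+1)^n$ for a Weyl group.*

**The building.** Combining these results answers the third question.

**Theorem 6.2.** *For every irreducible Weyl group, $\mathrm{Asso}^{(2)}(W,c)$ has a subdivision that is a subcomplex of the spherical building of $\mathfrak g$. This subcomplex has $(h+1)^n$ chambers.*

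In type $A$, the existence of such a subcomplex already follows from [BM, McC].

**Representation theory.** In simply-laced type, the basis is indexed by the indecomposable objects of the 2-cluster category. Extend $H$ additively to all objects. For indecomposables $M$ and $L$, let

$$T(M,L)=\int_{\mathbb P\operatorname{Ext}^1(L,M)}\big(H(M)+H(L)-H(E)\big)\,d\chi,$$

where $E$ is the middle term of the triangle $M\to E\to L\to M[1]$, and $\chi$ is the Euler characteristic.

**Theorem 7.2.** $[H(M),H(L)]=T(M,L)-T(L,M)$.

The indecomposables of this category therefore span all of $\mathfrak g$, with no Cartan part adjoined. The formula is a counterpart of P. Caldero and B. Keller's multiplication formula for $m=1$ [CK]. Associative Hall algebras for odd periodic and odd Calabi–Yau categories were constructed by F. Xu and X. Chen [XC] and by M. Gorsky and F. Haiden [GH]. One expects our bracket to be a classical limit of their product, but we neither prove nor use this.

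**Limitations and open problems.**

- We construct no algebra for $m\ge3$. The problem from [STW] remains open in that range.
- Only Section 3 applies to noncrystallographic groups, and we do not treat infinite groups.
- We do not know whether the subcomplex of Theorem 6.2 is CAT(1) in its length metric. The corresponding question for noncrossing partitions is the Brady–McCammond conjecture [BM], which we do not settle.

## 2. Background

In this section, we recall sorting words (Section 2.1), the three Fuß–Catalan families (Sections 2.2 and 2.3), and some Lie theory (Section 2.4).

### 2.1. Coxeter elements and sorting words

Let $W$ act on its reflection representation $V$. Roots $\beta\in\Phi$ are linear forms on $V$, coroots $\beta^\vee$ are vectors, and $s_\beta(x)=x-\beta(x)\beta^\vee$. The vectors $\omega_i$ are dual to the simple roots $\alpha_i$. We index by $i$ or by $s=s_i$, as convenient. A subscript $\langle s\rangle$ denotes the restriction obtained by deleting $s$. For reducible systems, all constructions are made on each component separately.

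Fix $c=s_1\cdots s_n$. A letter $s$ is *initial* in $c$ if some reduced word for $c$ begins with $s$. We then use such a word, and write $c'=scs$. Let $\psi(s)=w_\circ sw_\circ$, and let $\mathsf w_\circ(c)$ be the $c$-sorting word of the longest element.

The following statements hold up to commutations [Spe], [STW, Section 2.6].

- **(S1)** $\mathsf w_\circ(c)$ is a prefix of $c^\infty$.
- **(S2)** For $s$ initial in $c$, the word $\mathsf w_\circ(c')$ arises from $\mathsf w_\circ(c)$ by deleting the first $s$ and appending $\psi(s)$.
- **(S3)** $\mathsf w_\circ(c)\,\mathsf w_\circ(\psi(c))=c^h$ as words.

### 2.2. Cluster complexes

The vertices of $\mathrm{Asso}^{(m)}(W,c)$ are the $mN+n$ positions of the word $c\,\mathsf w_\circ^m(c)=s_{i_1}s_{i_2}\cdots$. Up to commutations, this word is a prefix of $c^\infty$. To position $k$ we attach

$$\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}),\qquad \mu_k=s_{i_1}\cdots s_{i_{k-1}}(\omega_{i_k}),\qquad r_k=s_{\beta_k}.$$

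These data are unaffected by commutations. They satisfy

$$\beta_k(\mu_k)=1,\qquad c\mu_k=r_k\mu_k=\mu_k-\beta_k^\vee.\tag{2.1}$$

Positions $k<l$ are *compatible* if $r_k\ne r_l$ and $r_lr_k\le c$ in absolute order. The faces are the pairwise compatible sets. The facets, or *clusters*, are the sets $k_1<\dots<k_n$ with $r_{k_n}\cdots r_{k_1}=c$ [STW, Sections 5.3 and 5.4].

By (2.1), $\mu_l$ spans the fixed line of $r_lc$. A criterion of T. Brady and C. Watt [BW], [STW, Section 4.1] therefore gives

$$k<l\text{ are compatible}\iff\beta_k(\mu_l)=0.\tag{2.2}$$

Now let $m=2$, so that the word is $c^{h+1}$. Over its first $nh=2N$ positions, $\beta_k$ runs once through $\Phi$. For $\beta\in\Phi^+$, we call position $k$ by the name $\beta^{(0)}$ if $\beta_k=\beta$, and $\beta^{(1)}$ if $\beta_k=-\beta$. The last $n$ positions are named $\alpha_i^{(2)}$, and their vectors $\mu$ are the $\omega_i$. The superscript is the *color*. By (2.2),

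$$\alpha_t^{(2)}\text{ is compatible with }\beta^{(j)}\iff\beta\in\Phi_{\langle t\rangle}.\tag{2.3}$$

For $s$ initial in $c$, moving the first letter of $c^{h+1}$ to the end gives an isomorphism

$$\mathrm{Shift}_s:\mathrm{Asso}^{(2)}(W,c)\longrightarrow\mathrm{Asso}^{(2)}(W,c')$$

[STW, Sections 5.4 and 5.5]. It lowers the color of $\alpha_s^{(j)}$ by one modulo $3$, and it fixes $\alpha_t^{(2)}$ for $t\ne s$. It sends every other vertex $\beta^{(j)}$ to $(s\beta)^{(j)}$.

### 2.3. Noncrossing partitions and sortable elements

For $\pi\le c$, let $W_\pi$ be the parabolic subgroup generated by the reflections below $\pi$, and let $\Delta_\pi\subseteq\Phi^+$ be its simple system. The element $\pi$ is a product of the reflections in $\Delta_\pi$, each used once [Rea, Section 6].

An *$m$-delta sequence* is a factorization $c=\delta_0\delta_1\cdots\delta_m$ in which reflection lengths add. There are $\mathrm{Cat}^{(m)}(W)$ of them. The *root configuration* of a cluster $C=\{k_1<\dots<k_n\}$ consists of the roots

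$$\xi_j=r_{k_1}\cdots r_{k_{j-1}}(\beta_{k_j}).$$

By [STW, Section 5.7], clusters correspond bijectively to $m$-delta sequences in such a way that

$$\{\xi_1,\dots,\xi_n\}=\bigcup_{i=0}^m(-1)^i\Delta_{\delta_i}.\tag{2.4}$$

In the notation of [STW], the root $(-1)^i\beta$ here is the colored root $\beta^{(i)}$.

Finally, let $\mathrm{Sort}^{(2)}(W,c)$ be the set of $c$-sortable divisors of $w_\circ^2$ in the positive Artin monoid. There is a bijection $w\mapsto C_c(w)$ from this set to the clusters [STW, Sections 6.3 and 6.8]. For $s$ initial in $c$, it obeys the *Cambrian recurrence*

$$C_c(w)=\begin{cases}\mathrm{Shift}_s^{-1}\,C_{c'}(s^{-1}w)&\text{if $s$ is a left descent of $w$,}\\ C_{c_{\langle s\rangle}}(w)\cup\{\alpha_s^{(2)}\}&\text{otherwise.}\end{cases}\tag{2.5}$$

In the second case, $w$ does not involve the letter $s$.

### 2.4. Lie algebras

We refer to [Spr, Chapters 8 and 9]. Let $\Phi$ be crystallographic, and let $\mathfrak g$ be its split real Lie algebra, with Cartan subalgebra $\mathfrak h=V$. We write $\mathfrak b^\pm$ for the two standard Borel subalgebras and $(\ ,\ )$ for the Killing form. The projection onto $\mathfrak h$ along the root spaces is denoted by $\operatorname{pr}$. A Chevalley basis gives the lattice

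$$\mathfrak g_{\mathbb Z}=\bigoplus_i\mathbb Z\omega_i\oplus\bigoplus_{\beta\in\Phi}\mathbb Ze_\beta.$$

Let $G\subseteq\operatorname{Aut}(\mathfrak g)$ be generated by the root subgroups. Let $U$ and $U^-$ be generated by the positive and the negative ones. Put

$$x_i=\exp\operatorname{ad}e_i,\qquad y_i=\exp\operatorname{ad}f_i,\qquad\dot s_i=x_i^{-1}y_ix_i^{-1}.$$

These automorphisms preserve $\mathfrak g_{\mathbb Z}$, and $x_i$ commutes with $y_j$ for $i\ne j$. The $\dot s_i$ satisfy the braid relations, so they define lifts $\dot w$ of the elements of $W$. If $w\alpha_i=\alpha_j$, then $\dot we_i=e_j$ and $\dot wf_i=f_j$. It follows that

$$\dot w_\circ(e_i)=-f_{\psi(i)},\qquad\dot w_\circ(f_i)=-e_{\psi(i)},\qquad\dot w_\circ^2=1.\tag{2.6}$$

For $\lambda\in\mathfrak h$, let $U_{\lambda<0}$ be generated by the root subgroups with $\beta\in\Phi^+$ and $\beta(\lambda)<0$. Define $U_{\lambda\le0}$, $U_{\lambda=0}$, and $U_{\lambda\ge0}$ likewise. Each $u\in U$ factors uniquely as $u_-u_+$ with $u_-\in U_{\lambda<0}$ and $u_+\in U_{\lambda\ge0}$. We write

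$$u[\lambda]=u_-(\lambda).$$

Since $U_{\lambda=0}$ fixes $\lambda$,

$$u[\lambda]=a(\lambda)\quad\text{whenever }u=ab\text{ with }a\in U_{\lambda\le0}\text{ and }b\in U_{\lambda\ge0}.\tag{2.7}$$

The idea of factoring one fixed element according to a varying $\lambda$ comes from scattering diagrams [KS, Bri].

## 3. $m$-eralized Cambrian cones

In this section, $W$ is any finite Coxeter group and $m\ge1$. We describe the cone of a cluster by inequalities, and then count chambers.

For a cluster $C$, let $\mathrm{Cone}(C)\subseteq V$ be the nonnegative span of the vectors $\mu_k$ with $k\in C$.

**Proposition 3.1.** *The root configuration of $C$ is the basis dual to $\{\mu_k:k\in C\}$. If $C$ has delta sequence $(\delta_0,\dots,\delta_m)$, then*

$$\mathrm{Cone}(C)=\{x\in V:(-1)^i\beta(x)\ge0\text{ for all }i\text{ and all }\beta\in\Delta_{\delta_i}\}.$$

*In particular, $\mathrm{Cone}(C)$ is a union of Weyl chambers.*

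*Proof.* We have $\xi_j(\mu_{k_i})=\beta_{k_j}(r_{k_{j-1}}\cdots r_{k_1}\mu_{k_i})$. By (2.2), the reflections $r_{k_1},\dots,r_{k_{i-1}}$ fix $\mu_{k_i}$. The value is therefore $0$ for $j<i$, and $1$ for $j=i$.

Moreover, $r_{k_i}\cdots r_{k_1}\mu_{k_i}=c\mu_{k_i}$ by (2.1). Hence $r_{k_n}\cdots r_{k_{i+1}}$ fixes $c\mu_{k_i}$. The roots of these reflections are linearly independent, so each of them vanishes on $c\mu_{k_i}$. The value is therefore also $0$ for $j>i$. The inequalities now follow from (2.4). ∎

For $m=1$, the root configuration is the skip set of the corresponding sortable element [STW, Section 6.8]. The cones are then the maximal cones of N. Reading and D. Speyer's Cambrian fan, which is complete [RS1, RS2]. For $m>1$ they overlap, with the following multiplicities.

**Theorem 3.2.** *Let $x\in V$ lie on no reflecting hyperplane.*

1. *If $m=2k+1$, then $x\in\mathrm{Cone}(C)$ for exactly $\mathrm{Cat}^{(k)}(W)$ clusters $C$.*
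2. *If $m=2k$, then the clusters $C$ with $x\in\mathrm{Cone}(C)$ correspond bijectively to the $k$-delta sequences $(\pi_0,\dots,\pi_k)$ for which all roots of $\Delta_{\pi_0}$ are positive on $x$. Consequently,*

$$\sum_C\#\{\text{chambers in }\mathrm{Cone}(C)\}=\sum_{(\pi_0,\dots,\pi_k)}[W:W_{\pi_0}].$$

The sum on the right counts the noncrossing parking functions of [ARR] for $k=1$, and of [Rho] for general $k$. For an irreducible Weyl group, those papers show that it equals $(kh+1)^n$.

*Proof.* Let $\pi\le c$. Apply completeness of the Cambrian fan to $W_\pi$, with Coxeter element $\pi$. It gives exactly one length-additive factorization $\pi=\delta\delta'$ such that $\Delta_\delta$ is positive and $\Delta_{\delta'}$ is negative on $x$. Replacing $x$ by $-x$ gives the same statement with the signs reversed.

For $m=2k+1$, group a delta sequence as

$$(\delta_0\delta_1)(\delta_2\delta_3)\cdots(\delta_{2k}\delta_{2k+1}).$$

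By Proposition 3.1, each $k$-delta sequence has exactly one such refinement whose cone contains $x$.

For $m=2k$, group it instead as

$$\delta_0\,(\delta_1\delta_2)\cdots(\delta_{2k-1}\delta_{2k}).$$

Each bracket again has exactly one admissible refinement. Only the condition on $\pi_0=\delta_0$ remains, and it holds on exactly $[W:W_{\pi_0}]$ chambers. ∎

## 4. The cluster basis

From now on, $m=2$ and $\Phi$ is crystallographic. In this section, we define the vectors $H(v)$ (Section 4.1), establish their symmetries (Section 4.2), and prove that they form a basis (Section 4.3).

### 4.1. Definition and a product formula

Set $g_i=x_i\dot s_i=y_ix_i^{-1}$. This automorphism fixes $\omega_j$ for $j\ne i$, and it commutes with $g_j$ whenever $s_i$ and $s_j$ commute. Put

$$\gamma_c=g_1\cdots g_n,\qquad X_c=x_n\cdots x_1.$$

**Definition 4.1.** For the vertex $v$ in position $k$ of $c^{h+1}$, let

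$$H^c(v)=g_{i_1}\cdots g_{i_k}(\omega_{i_k}).$$

Commutations in the word do not affect this vector. If $v$ is the $j$th occurrence of $s_i$, it equals $\gamma_c^j(\omega_i)$. We omit $c$ from the notation when it is fixed.

In simply-laced type, the next identity is a classical shadow of M. Reineke's dilogarithm identity [Rei].

**Proposition 4.2.** *Let $Z_c$ be the product of the $g_i$ along $\mathsf w_\circ(c)$. Then*

$$Z_c=X_c\dot w_\circ\qquad\text{and}\qquad\gamma_c^{h+1}=1.$$

*In particular, $H(\alpha_i^{(2)})=\omega_i$.*

*Proof.* Write each $g_i$ as $x_i\dot s_i$, and move the factors $\dot s_i$ to the right. Since the word is reduced, we get $Z_c\in U\dot w_\circ$. Hence $D_c=Z_c(X_c\dot w_\circ)^{-1}$ lies in $U$.

Let $s$ be initial in $c$. By (S2), $Z_{c'}=g_s^{-1}Z_cg_{\psi(s)}$. Write $X_c=X'x_s$, so that $X_{c'}=x_sX'$ and $y_s$ commutes with $X'$. By (2.6), $\dot w_\circ g_{\psi(s)}=x_s^{-1}y_s\dot w_\circ$. Therefore

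$$g_s^{-1}(X_c\dot w_\circ)g_{\psi(s)}=x_sy_s^{-1}X'y_s\dot w_\circ=X_{c'}\dot w_\circ,$$

and so $D_{c'}=g_s^{-1}D_cg_s$.

By (S1), we can repeat this step along all $N$ letters of $\mathsf w_\circ(c)$. This gives $Z_c^{-1}D_cZ_c\in U$. But $Z_c^{-1}UZ_c=U^-$, and $U\cap U^-$ is trivial. Hence $D_c=1$.

Now (S3) and (2.6) give

$$\gamma_c^h=X_c\dot w_\circ X_{\psi(c)}\dot w_\circ=x_n\cdots x_1\,y_n^{-1}\cdots y_1^{-1}=g_n^{-1}\cdots g_1^{-1}=\gamma_c^{-1}.\qquad∎$$

### 4.2. Cambrian rotation and reversal

**Proposition 4.3.** *For $s$ initial in $c$ and every vertex $v$,*

$$H^{c'}(\mathrm{Shift}_s\,v)=g_s^{-1}H^c(v).$$

*Proof.* This is the definition unless $v$ is in the first position. In that case both sides equal $\omega_s$, by Proposition 4.2. ∎

Let $\theta$ be the automorphism of $\mathfrak g$ exchanging $e_i$ and $f_i$, and set $\sigma=-\theta$. The involution $\sigma$ reverses brackets, fixes $\mathfrak h$ pointwise, exchanges $\mathfrak b^+$ and $\mathfrak b^-$, and preserves $\mathfrak g_{\mathbb Z}$.

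**Proposition 4.4.** *For $\beta\in\Phi^+$,*

$$\sigma H^c(\beta^{(0)})=H^{c^{-1}}(\beta^{(1)}),\qquad\sigma H^c(\beta^{(1)})=H^{c^{-1}}(\beta^{(0)}).$$

*Proof.* We have $\sigma g_i\sigma=x_iy_i^{-1}=g_i^{-1}$. Hence, for $1\le j\le h$,

$$\sigma\gamma_c^j(\omega_i)=\gamma_{c^{-1}}^{\,h+1-j}(\omega_i).$$

By (2.1), the position on the left has coroot $(c^{j-1}-c^j)\omega_i$. The position on the right has coroot $(c^j-c^{j-1})\omega_i$, which is its negative. ∎

### 4.3. Triangularity

For $\beta\in\Phi^+$, define $\lambda_\beta\in\mathfrak h$ by

$$(c^{-1}-1)\lambda_\beta=\beta^\vee.$$

By (2.1), $\lambda_\beta=c\mu_k=\mu_k-\beta^\vee$, where $k$ is the position $\beta^{(0)}$. Applying $s_1,\dots,s_n$ in turn gives $c^{-1}\lambda=\lambda-\sum_{i=1}^n\beta_i(\lambda)\alpha_i^\vee$ for every $\lambda$. Thus, for $1\le i\le n$,

$$-\beta_i(\lambda_\beta)\text{ is the coefficient of }\alpha_i^\vee\text{ in }\beta^\vee.\tag{4.1}$$

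In particular, if $s$ is initial in $c$, then $\alpha_s(\lambda_\beta)\le0$, with equality exactly when $\beta\in\Phi_{\langle s\rangle}$.

Let $<_c$ be the order in which the positive roots occur along $\mathsf w_\circ(c)$.

**Proposition 4.5.** *For $\beta\in\Phi^+$,*

$$H(\beta^{(0)})=X_c[\lambda_\beta]\ \in\ \lambda_\beta\pm e_\beta+\sum_{\beta'<_c\beta}\mathbb Ze_{\beta'}.$$

*Proof.* Write $\mathsf w_\circ(c)=s_{j_1}\cdots s_{j_N}$, with prefixes $w_p$ and roots $\rho_p=w_{p-1}\alpha_{j_p}$. Put

$$E_p=\dot w_{p-1}(e_{j_p})=\pm e_{\rho_p},\qquad u_p=\exp\operatorname{ad}E_p.$$

Then $g_{j_1}\cdots g_{j_p}=u_1\cdots u_p\dot w_p$. In particular, $X_c=u_1\cdots u_N$ by Proposition 4.2.

Let $\beta=\rho_p$ and $\lambda=\lambda_\beta=w_p\omega_{j_p}$, so that $H(\beta^{(0)})=u_1\cdots u_p(\lambda)$. The root $w_p^{-1}\rho_q$ is negative exactly when $q\le p$. Hence

$$\rho_q(\lambda)\le0\text{ for }q\le p,\qquad\rho_q(\lambda)\ge0\text{ for }q>p.\tag{4.2}$$

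The equality in the statement now follows from (2.7).

Since $\rho_p(\lambda)=-1$, we have $u_p(\lambda)=\lambda+E_p$. Let $\Lambda$ be the lattice spanned by the $\omega_i$ and $E_1,\dots,E_{p-1}$. A root that is a positive combination of two positive roots lies between them in $<_c$. Consequently each $u_q$ with $q<p$ preserves both $\Lambda$ and $E_p+\Lambda$. Finally, $U$ does not change the $\mathfrak h$-component of an element of $\mathfrak b^+$. ∎

**Theorem 4.6.** *The vectors $H(v)$ form a $\mathbb Z$-basis of $\mathfrak g_{\mathbb Z}$. Those of colors $0$ and $2$ span $\mathfrak b^+$, and those of colors $1$ and $2$ span $\mathfrak b^-$.*

*Proof.* The vectors of color $2$ are the $\omega_i$. By Proposition 4.5, adding those of color $0$ gives a basis of $\mathfrak b^+\cap\mathfrak g_{\mathbb Z}$. Proposition 4.4 gives the corresponding statement for $\mathfrak b^-$. ∎

The same two propositions, together with (2.1), show that

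$$\mu_v=\begin{cases}\operatorname{pr}H(v)+\beta^\vee&\text{if }v=\beta^{(0)},\\ \operatorname{pr}H(v)&\text{if $v$ has color $1$ or $2$.}\end{cases}\tag{4.3}$$

We will also need two explicit values. Let $s$ be initial in $c$, and hence final in $c'$ and in $c^{-1}$. For either of the latter elements, $\lambda_{\alpha_s}=-\omega_s$, and $x_s$ is the leftmost factor of $X$. Therefore

$$H^{c'}(\alpha_s^{(0)})=-\omega_s+e_s,\qquad H^c(\alpha_s^{(1)})=-\omega_s-f_s.\tag{4.4}$$

**Example 4.7.** For $\mathfrak{sl}_2$, the basis is $\omega$, $-\omega+e$, $-\omega-f$. The bracket of each vector with the cyclically next one is their sum.

For $\mathfrak{sl}_3$ and $c=s_1s_2$, the basis is as follows.

| $k$ | vertex | $H_k$ |
|---|---|---|
| 1 | $\alpha_1^{(0)}$ | $\omega_2-\omega_1+e_1$ |
| 2 | $(\alpha_1+\alpha_2)^{(0)}$ | $-\omega_1+e_1+[e_2,e_1]$ |
| 3 | $\alpha_2^{(0)}$ | $-\omega_2+e_2$ |
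| 4 | $\alpha_1^{(1)}$ | $-\omega_1-f_1$ |
| 5 | $(\alpha_1+\alpha_2)^{(1)}$ | $-\omega_2-f_2+[f_2,f_1]$ |
| 6 | $\alpha_2^{(1)}$ | $\omega_1-\omega_2-f_2$ |
| 7 | $\alpha_1^{(2)}$ | $\omega_1$ |
| 8 | $\alpha_2^{(2)}$ | $\omega_2$ |

With indices taken modulo $8$, the entire multiplication table is

$$[H_k,H_{k+1}]=[H_k,H_{k+4}]=0,$$

$$[H_k,H_{k+2}]=H_k-H_{k+1}+H_{k+2},\qquad[H_k,H_{k+3}]=H_k+H_{k+3}.$$

The twelve commuting pairs are the twelve clusters.

## 5. Clusters and Cartan subalgebras

In this section, we restrict the basis to parabolic subsystems (Section 5.1) and identify compatibility with commutation (Section 5.2). We then interpret sortable elements and noncrossing partitions (Section 5.3).

### 5.1. Parabolic restriction

Fix a simple reflection $t$, and let $\mathfrak l_t$ be the centralizer of $\omega_t$. The quotient $\mathfrak l_t/\mathbb R\omega_t$ is the Lie algebra of $\Phi_{\langle t\rangle}$. Its fundamental coweights are the images of the $\omega_s$ with $s\ne t$.

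**Proposition 5.1.** *Let $v=\beta^{(j)}$ be a vertex with $\beta\in\Phi_{\langle t\rangle}$. Then $H^c(v)$ lies in $\mathfrak l_t$, and its image modulo $\omega_t$ is $H^{c_{\langle t\rangle}}(v)$.*

*Proof.* The statement is clear for $j=2$. By Proposition 4.4, it suffices to treat $j=0$. We use induction on the position of $t$ in a word for $c$.

Suppose first that $t$ is initial, and put $\lambda=\lambda_\beta$. By (4.1), $\alpha_t(\lambda)=0$. Thus $t$ fixes $\lambda$, and

$$(c_{\langle t\rangle}^{-1}-1)\lambda=\beta^\vee.$$

Also $X_c=X_{c_{\langle t\rangle}}x_t$ with $x_t\in U_{\lambda\ge0}$, so $X_c[\lambda]=X_{c_{\langle t\rangle}}[\lambda]$. The factorization that defines the right side involves only root subgroups of $\Phi_{\langle t\rangle}$. Both claims now follow from Proposition 4.5.

Otherwise, let $s\ne t$ be the first letter. If $\beta=\alpha_s$, both vectors are $g_s(\omega_s)$. If not, Proposition 4.3 gives

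$$H^c(\beta^{(0)})=g_sH^{c'}\big((s\beta)^{(0)}\big),$$

and the same identity holds for $c_{\langle t\rangle}$. The automorphism $g_s$ fixes $\omega_t$, and $t$ occurs earlier in $c'$ than in $c$. The induction hypothesis completes the proof. ∎

### 5.2. Compatibility is commutation

**Theorem 5.2.** *Distinct vertices $u$ and $v$ are compatible if and only if $[H(u),H(v)]=0$. A set of basis vectors spans a Cartan subalgebra if and only if it is a cluster.*

*Proof.* By Proposition 4.3, shifts preserve both compatibility and commutation. After finitely many shifts, we may assume that $u=\alpha_t^{(2)}$, so that $H(u)=\omega_t$. Write $v=\beta^{(j)}$.

If $u$ and $v$ are compatible, then $\beta\in\Phi_{\langle t\rangle}$ by (2.3), and Proposition 5.1 shows that the vectors commute. Otherwise $j\ne2$ and $\beta(\omega_t)\ne0$. By Propositions 4.4 and 4.5, $H(v)$ has a nonzero component in the root space of $\beta$ or of $-\beta$. It therefore does not commute with $\omega_t$.

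Every $H(v)$ is conjugate to a coweight, and so acts diagonalizably over $\mathbb R$. A cluster thus gives $n$ independent, commuting, diagonalizable elements, and these span a split Cartan subalgebra. Conversely, every Cartan subalgebra is abelian of dimension $n$. ∎

We write $\mathfrak h_C$ for the Cartan subalgebra spanned by a cluster $C$.

### 5.3. Sortable elements and noncrossing partitions

For $w\in\mathrm{Sort}^{(2)}(W,c)$, let $g_w$ be the product of the $g_i$ along the $c$-sorting word of $w$.

**Theorem 5.3.** *We have $g_w(\mathfrak h)=\mathfrak h_{C_c(w)}$. Hence $w\mapsto g_w(\mathfrak h)$ is a bijection from $\mathrm{Sort}^{(2)}(W,c)$ to the set of Cartan subalgebras spanned by basis vectors.*

*Proof.* We use (2.5) and induction on rank and length. Let $s$ be initial in $c$.

If $s$ is a left descent of $w$, then $g_w=g_sg_{s^{-1}w}$, where the second factor is formed using $c'$. The claim follows from Proposition 4.3.

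Otherwise $g_w$ fixes $\omega_s$, and both subalgebras contain $\omega_s$. They agree modulo $\omega_s$ by Proposition 5.1 and induction on rank. ∎

Since $g_w$ preserves $\mathfrak g_{\mathbb Z}$, each cluster is a $\mathbb Z$-basis of the coweight lattice of its own Cartan subalgebra.

**Theorem 5.4.** *For every cluster $C$, some element of $G$ sends $H(v)$ to $\mu_v$ simultaneously for all $v\in C$. The basis dual to $\{H(v):v\in C\}$ therefore consists of roots of $\mathfrak h_C$. This element identifies it with $\Delta_{\delta_0}\cup-\Delta_{\delta_1}\cup\Delta_{\delta_2}$, where $(\delta_0,\delta_1,\delta_2)$ is the delta sequence of $C$.*

*Proof.* We first check that the existence of such an element is invariant under $\mathrm{Shift}_s$. The shift replaces $H(v)$ by $g_s^{-1}H(v)$. It replaces $\mu_v$ by $s\mu_v$, except that it leaves $\mu_v=\omega_s$ unchanged for $v=\alpha_s^{(0)}$.

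If $\alpha_s^{(0)}\notin C$, the vectors $\mu_v$ with $v\in C$ are thus all transformed by $\dot s$. If $\alpha_s^{(0)}\in C$, then $s$ fixes the remaining ones by (2.2), so none of them changes. This proves the invariance.

We may therefore assume that $\alpha_t^{(2)}\in C$ for some $t$. By Proposition 5.1 and Theorem 5.2, the other vertices of $C$ form a cluster for $c_{\langle t\rangle}$. By (4.3), their vectors $\mu_v$ reduce modulo $\omega_t$ to the corresponding vectors for $c_{\langle t\rangle}$.

By induction on rank, some product $a$ of root elements for $\Phi_{\langle t\rangle}$ satisfies

$$aH(v)-\mu_v\in\mathbb R\omega_t\qquad\text{for all }v\in C.$$

The element $a$ fixes $\omega_t$, and the coroots of $\Phi_{\langle t\rangle}$ are orthogonal to $\omega_t$. By (4.3), $(aH(v),\omega_t)=(\mu_v,\omega_t)$. Hence $aH(v)=\mu_v$.

The remaining claims follow from Proposition 3.1 and (2.4). ∎

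## 6. Cluster complexes in spherical buildings

In this section, we prove an inequality for the Killing form and use it to show that the cones spanned by clusters do not overlap in the building.

We use the following standard model. A diagonalizable element $x\in\mathfrak g$ defines a filtration of $\mathfrak g$, whose step at $a\in\mathbb R$ is the sum of the eigenspaces of $\operatorname{ad}x$ with eigenvalue at least $a$. The points of the *spherical building* are the filtrations defined by elements with $(x,x)=1$. Its apartments are the unit spheres of the split Cartan subalgebras, triangulated by their root hyperplanes.

**Lemma 6.1.** *For all vertices $u$ and $v$,*

$$\big(H(u),H(v)\big)\le\big(\operatorname{pr}H(u),\operatorname{pr}H(v)\big).$$

*Equality holds if $u$ and $v$ are equal or compatible.*

*Proof.* Let $d_c(u,v)$ be the right side minus the left side. It vanishes if both vectors lie in $\mathfrak b^+$, or if both lie in $\mathfrak b^-$. We may thus assume that $u=\beta^{(0)}$ and that $v$ has color $1$. We use induction on the position of $u$.

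Let $s$ be the first letter of $c$, and let $u',v'$ be the images of $u,v$ under $\mathrm{Shift}_s$. Either their vectors lie together in $\mathfrak b^+$ or in $\mathfrak b^-$, or the induction hypothesis applies. In both cases the lemma holds for $u'$ and $v'$.

We have $\operatorname{pr}H^{c'}(u')=s\lambda_\beta$. If $v\ne\alpha_s^{(1)}$, then (4.3) also gives $\operatorname{pr}H^{c'}(v')=s\operatorname{pr}H^c(v)$. The Killing form is invariant under $g_s$, so $d_c(u,v)=d_{c'}(u',v')$.

If $v=\alpha_s^{(1)}$, then its projection is $-\omega_s$ both before and after the shift, by (4.4). Hence

$$d_c(u,v)=d_{c'}(u',v')-\alpha_s(\lambda_\beta)\,(\alpha_s^\vee,\omega_s).$$

Since $(\alpha_s^\vee,\omega_s)>0$, this is nonnegative by (4.1). If $u$ and $v$ are compatible, then $[H(u),-\omega_s-f_s]=0$ by Theorem 5.2. The coefficient of $f_s$ in this bracket is $\alpha_s(\lambda_\beta)$. It must vanish, and so $d_c(u,v)=0$. ∎

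Let $\Sigma\subseteq\mathfrak g$ be the union, over all clusters $C$, of the cones spanned by $\{H(v):v\in C\}$. By Theorem 4.6, the unit vectors of $\Sigma$ form a geometric realization of $\mathrm{Asso}^{(2)}(W,c)$. By Theorem 5.2, each of them defines a point of the building.

**Theorem 6.2.** *This map from $\mathrm{Asso}^{(2)}(W,c)$ to the spherical building of $\mathfrak g$ is injective, and it sends each facet onto a union of chambers. Its image is a subcomplex with*

$$\sum_{\pi\le c}[W:W_\pi]=(h+1)^n$$

*chambers.*

*Proof.* Suppose that unit vectors $x,y\in\Sigma$ define the same filtration. Then $\operatorname{ad}x$ and $\operatorname{ad}y$ preserve it and act by the same scalars on its graded pieces. Taking traces gives $(x,y)=1$.

Both $x$ and $y$ are nonnegative combinations of pairwise compatible basis vectors. Lemma 6.1 therefore shows that $\operatorname{pr}x$ and $\operatorname{pr}y$ are unit vectors with $(\operatorname{pr}x,\operatorname{pr}y)\ge1$. The form is positive definite on $\mathfrak h$, so $\operatorname{pr}x=\operatorname{pr}y$. Equivalently, $(x-y,\omega_i)=0$ for all $i$.

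The automorphism $\gamma$ permutes the basis, and so it preserves $\Sigma$ by Theorem 5.2. Applying the same argument to $\gamma^{-j}x$ and $\gamma^{-j}y$ gives

$$(x-y,\gamma^j\omega_i)=0\qquad\text{for all }i\text{ and }j.$$

These vectors span $\mathfrak g$, and the Killing form is nondegenerate. Hence $x=y$.

By Theorem 5.4, the cone of $\Sigma$ belonging to $C$ is conjugate under $G$ to $\mathrm{Cone}(C)$. It is thus a union of Weyl chambers of $\mathfrak h_C$, by Proposition 3.1. Injectivity shows that different clusters contribute different chambers. Their total number is given by Theorem 3.2 with $k=1$. ∎

**Example 6.3.** In Example 4.7, each of the eight clusters $\{k,k+1\}$ is one chamber. Each of the four clusters $\{k,k+4\}$ is a union of two. The total is $16=(3+1)^2$.

## 7. The cluster basis in representation theory

In this section, $\Phi$ is simply laced. We recall the 2-cluster category (Section 7.1), express the basis through quiver Grassmannians (Section 7.2), and compute all brackets (Section 7.3).

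### 7.1. The 2-cluster category

Orient each edge of the Dynkin diagram from $j$ to $i$ when $i<j$, and call the resulting quiver $Q$. Modules are finite-dimensional complex representations of $Q$. We write $S_i$, $P_i$, and $I_i$ for the simple, indecomposable projective, and indecomposable injective modules. We write $M_\beta$ for the indecomposable with dimension vector $\beta$, and $\langle\ ,\ \rangle$ for the Euler form.

Let $\tau$ be the Auslander–Reiten translation. The *2-cluster category* is the orbit category

$$\mathcal C=D^b(Q)/\tau^{-1}[2].$$

It is triangulated, and the projection from $D^b(Q)$ preserves triangles [Kel]. Its indecomposables correspond to the vertices of the cluster complex:

$$M_\beta\leftrightarrow\beta^{(0)},\qquad M_\beta[1]\leftrightarrow\beta^{(1)},\qquad P_i[2]\cong I_i[-1]\leftrightarrow\alpha_i^{(2)}.$$

The $j$th occurrence of $s_i$ corresponds to $\tau^{1-j}P_i$ [STW, Section 9.3]. Extend $H$ additively to all objects. Then

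$$H(\tau^{-1}Z)=\gamma H(Z).\tag{7.1}$$

For $Z\in D^b(Q)$, define $\lambda_Z\in\mathfrak h$ by $\alpha_i(\lambda_Z)=-\langle S_i,Z\rangle$. This vector is additive on triangles of $D^b(Q)$. Since $P_i$ has dimension vector $\beta_i$, equation (4.1) gives $\lambda_{M_\beta}=\lambda_\beta$. Also $\lambda_{I_i[-1]}=\omega_i$.

### 7.2. Quiver Grassmannians

Finitely supported real functions on isomorphism classes of modules form an algebra under

$$(f*f')(E)=\int_{K\subseteq E}f(E/K)\,f'(K)\,d\chi.$$

Write $1_A$ for the indicator function of a module $A$. By the theorem of A. Schofield and C. Riedtmann [Rie], the assignment $e_i\mapsto1_{S_i}$ identifies this algebra with the enveloping algebra of $[\mathfrak b^+,\mathfrak b^+]$. The function $1_{M_\beta}$ spans the root space of $\beta$.

Let $\mathrm{Gr}_A(M)$ be the constructible set of submodules of $M$ isomorphic to $A$. The next formula is modelled on that of P. Caldero and F. Chapoton for cluster variables [CC].

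**Proposition 7.1.** *Let $Z=M\oplus I[-1]$, where $M$ is a module and $I$ is injective. Then*

$$H(Z)=\lambda_Z+\sum_{A\text{ indecomposable}}\chi\big(\mathrm{Gr}_A(M)\big)\,1_A.$$

*Proof.* Let $\mathbb C^*$ scale the second summand of $M'\oplus M''$. An indecomposable submodule fixed by this action lies in one of the summands. Hence the right side is additive in $Z$. The formula is clear for $I_i[-1]$, so we may assume that $Z=M$ is an indecomposable module.

List the indecomposables as $M_1,\dots,M_N$ in the order $<_c$. This order is compatible with the Auslander–Reiten quiver, so

$$\operatorname{Hom}(M_q,M_p)=0\quad(q>p),\qquad\operatorname{Ext}^1(M_p,M_q)=0\quad(p\le q).$$

Regard $U$ as a group of units in the completion of the algebra with respect to dimension. The element $\exp(1_{M_q})$ is the indicator function of the direct sums of copies of $M_q$. By the vanishing above,

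$$a_p=\exp(1_{M_1})*\cdots*\exp(1_{M_p})$$

is the indicator function of the class $\mathcal F_p$ of direct sums of $M_1,\dots,M_p$. This class consists of the modules that receive no nonzero map from any $M_q$ with $q>p$. It is therefore closed under submodules and extensions.

Every module has a unique filtration whose subquotients, from the bottom up, are sums of copies of $S_1,\dots,S_n$. Thus $X_c$ is the constant function $1$, which is $a_N$.

Let $M=M_p$, $a=a_p$, and $\lambda=\lambda_M$. By Proposition 4.5, (4.2), and (2.7),

$$H(M)=a(\lambda)=\lambda-(\partial_\lambda a)*a^{-1},$$

where $\partial_\lambda$ multiplies the value at $E$ by $(\underline{\dim}\,E)(\lambda)=-\langle E,M\rangle$. For $E\in\mathcal F_p$, we have $\langle E,M\rangle=\dim\operatorname{Hom}(E,M)$.

Let $D(A)$ be the Euler characteristic of the space of nonzero injections $A\to M$ modulo scalars. If $(D*a)(E)\ne0$, then $E$ is an extension of a submodule of $M$ by a module in $\mathcal F_p$, so $E\in\mathcal F_p$. For such $E$, sorting maps $E\to M$ by their kernels gives

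$$(D*a)(E)=\chi\big(\mathbb P\operatorname{Hom}(E,M)\big)=\dim\operatorname{Hom}(E,M).$$

Hence $D*a=-\partial_\lambda a$, and $H(M)=\lambda+D$.

For $A\ne0$, we have $D(A)=\chi(\mathrm{Gr}_A(M))\,\chi(\operatorname{Aut}(A)/\mathbb C^*)$. The last group is trivial if $A$ is indecomposable. Otherwise it contains a torus of positive dimension, and its Euler characteristic is zero. ∎

### 7.3. The bracket

Let $M$ and $L$ be indecomposable objects of $\mathcal C$. A point of $\mathbb P\operatorname{Ext}^1_{\mathcal C}(L,M)$ determines the middle term $E$ of a triangle $M\to E\to L\to M[1]$. Put

$$T(M,L)=\int_{\mathbb P\operatorname{Ext}^1_{\mathcal C}(L,M)}\big(H(M)+H(L)-H(E)\big)\,d\chi.$$

The proof below also shows that the integrand is constructible.

**Theorem 7.2.** *For all indecomposable objects $M$ and $L$ of $\mathcal C$,*

$$[H(M),H(L)]=T(M,L)-T(L,M).$$

*This formula therefore makes the free abelian group on the indecomposables of $\mathcal C$ into a Lie ring isomorphic to $\mathfrak g_{\mathbb Z}$.*

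*Proof.* By (7.1), we may apply a power of $\tau$ and assume that $M=I_i[-1]$. Then $H(M)=\omega_i$. There are three cases.

**Case 1: $L=I_j[-1]$.** Both extension spaces vanish, and so does the bracket.

**Case 2: $L$ is a module.** In the sums that define morphisms in $\mathcal C$, all terms but one vanish for degree reasons. We obtain

$$\operatorname{Ext}^1_{\mathcal C}(L,M)=\operatorname{Hom}(L,I_i),$$

$$\operatorname{Ext}^1_{\mathcal C}(M,L)=\operatorname{Hom}_{D^b(Q)}(I_i,\tau L)\cong\operatorname{Ext}^1(L,I_i)^*=0.$$

Thus $T(L,M)=0$. The first space has dimension $d=\dim L_i$. A nonzero map $f:L\to I_i$ has middle term

$$E_f=\ker f\oplus(\operatorname{coker}f)[-1],$$

and its cokernel is injective. Proposition 7.1 therefore applies to all three terms of the triangle.

Since $\lambda_{E_f}=\lambda_M+\lambda_L$, the $\mathfrak h$-component of $T(M,L)$ is zero. We compute the coefficient of $1_A$ by exchanging the order of integration:

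$$\begin{aligned}
d\,\chi(\mathrm{Gr}_A(L))-\int_{[f]}\chi(\mathrm{Gr}_A(\ker f))\,d\chi
&=\int_{K\in\mathrm{Gr}_A(L)}\big(d-\dim\operatorname{Hom}(L/K,I_i)\big)\,d\chi\\
&=(\dim A_i)\,\chi(\mathrm{Gr}_A(L)).
\end{aligned}$$

By Proposition 7.1, this is also the coefficient of $1_A$ in $[\omega_i,H(L)]$.

**Case 3: $L$ is a module shifted by $[1]$.** Vector space duality followed by $[1]$ induces an anti-equivalence $Z\mapsto Z^\dagger$ from $\mathcal C$ to the 2-cluster category of $Q^{\mathrm{op}}$. The Coxeter element of that quiver is $c^{-1}$. This functor exchanges the vertices $\beta^{(0)}$ and $\beta^{(1)}$ and fixes the vertices $\alpha_j^{(2)}$. By Proposition 4.4,

$$H^{c^{-1}}(Z^\dagger)=\sigma H^c(Z).$$

The functor reverses triangles, and $\sigma$ reverses brackets. The formula for $(M,L)$ is therefore equivalent to the formula for $(L^\dagger,M^\dagger)$. The latter follows from Case 2, because both sides are antisymmetric. ∎

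**Example 7.3.** In Example 4.7, we have $H_7=H(I_1[-1])$ and $H_1=H(S_1)$. The inclusion $S_1\to I_1$ has cokernel $I_2$, which gives

$$[H_7,H_1]=H_7+H_1-H_8.$$

The isomorphism $P_2\to I_1$ has middle term zero, which gives $[H_7,H_2]=H_7+H_2$.

## References

[ARR] D. Armstrong, V. Reiner, and B. Rhoades, *Parking spaces*, Adv. Math. 269 (2015).

[BT] G. Benkart and P. Terwilliger, *The equitable basis for $\mathfrak{sl}_2$*, Math. Z. 268 (2011); arXiv:0810.2066.

[BM] T. Brady and J. McCammond, *Braids, posets and orthoschemes*, Algebr. Geom. Topol. 10 (2010).

[BW] T. Brady and C. Watt, *Non-crossing partition lattices in finite real reflection groups*, Trans. Amer. Math. Soc. 360 (2008).

[Bri] T. Bridgeland, *Scattering diagrams, Hall algebras and stability conditions*, Algebr. Geom. 4 (2017).

[CC] P. Caldero and F. Chapoton, *Cluster algebras as Hall algebras of quiver representations*, Comment. Math. Helv. 81 (2006).

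[CK] P. Caldero and B. Keller, *From triangulated categories to cluster algebras*, Invent. Math. 172 (2008).

[FR] S. Fomin and N. Reading, *Generalized cluster complexes and Coxeter combinatorics*, Int. Math. Res. Not. (2005).

[FZ] S. Fomin and A. Zelevinsky, *Cluster algebras II: Finite type classification*, Invent. Math. 154 (2003).

[GH] M. Gorsky and F. Haiden, *Counting in Calabi–Yau categories, with applications to Hall algebras and knot polynomials*, arXiv:2409.10154.

[Kel] B. Keller, *On triangulated orbit categories*, Doc. Math. 10 (2005).

[KS] M. Kontsevich and Y. Soibelman, *Wall-crossing structures in Donaldson–Thomas invariants, integrable systems and mirror symmetry*, in Homological Mirror Symmetry and Tropical Geometry, Springer, 2014.

[McC] J. McCammond, *Noncrossing hypertrees*, arXiv:1707.06634.

[PX] L. Peng and J. Xiao, *Root categories and simple Lie algebras*, J. Algebra 198 (1997).

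[Rea] N. Reading, *Clusters, Coxeter-sortable elements and noncrossing partitions*, Trans. Amer. Math. Soc. 359 (2007).

[RS1] N. Reading and D. Speyer, *Cambrian fans*, J. Eur. Math. Soc. 11 (2009).

[RS2] N. Reading and D. Speyer, *Sortable elements in infinite Coxeter groups*, Trans. Amer. Math. Soc. 363 (2011).

[Rei] M. Reineke, *Poisson automorphisms and quiver moduli*, J. Inst. Math. Jussieu 9 (2010).

[Rho] B. Rhoades, *Parking structures: Fuss analogs*, J. Algebraic Combin. 40 (2014).

[Rie] C. Riedtmann, *Lie algebras generated by indecomposables*, J. Algebra 170 (1994).

[Rin] C. M. Ringel, *Hall algebras and quantum groups*, Invent. Math. 101 (1990).

[Spe] D. Speyer, *Powers of Coxeter elements in infinite groups are reduced*, Proc. Amer. Math. Soc. 137 (2009).

[Spr] T. A. Springer, *Linear Algebraic Groups*, second edition, Birkhäuser, 1998.

[Sta] R. Stanley, *Parking functions and noncrossing partitions*, Electron. J. Combin. 4 (1997).

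[STW] C. Stump, H. Thomas, and N. Williams, *Cataland: Why the Fuß?*, arXiv:1503.00710.

[Tho] H. Thomas, *Defining an $m$-cluster category*, J. Algebra 318 (2007).

[XC] F. Xu and X. Chen, *Hall algebras for odd periodic triangulated categories*, arXiv:1001.4353.

[Zhu] B. Zhu, *Generalized cluster complexes via quiver representations*, J. Algebraic Combin. 27 (2008).
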